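\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\N}{N}
\newcommand{\ol}{\overline}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\OK}{\mathcal O_{\K}}

\title{\textbf{A short proof of the cyclotomic conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi_n$ be the $n$-th cyclotomic polynomial, and put
\[F_{n,k}(x)=\Phi_n(1+x+\cdots+x^k)\qquad (n>2,\ k>1).\]
Gimbert's \emph{cyclotomic conjecture} (1999) lists the pairs $(n,k)$ for which $F_{n,k}$ is reducible over $\Q$, and asserts that there are then two irreducible factors. Kaur and Kumar (2026) proved it, and thereby ruled out almost Moore digraphs of degree greater than one and diameter greater than two. We give a much shorter proof that treats all pairs $(n,k)$ at once. It compares three coefficients in a polynomial identity and applies a single inequality.
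\end{abstract}

\section{Introduction}

\subsection{Background}

The polynomials studied here come from the following extremal problem, which is surveyed in \cite{MS}.

\begin{problem}[Directed degree-diameter problem]
How many vertices can a digraph have if its out-degrees are at most $d$ and its diameter is at most $k$?
\end{problem}

Counting vertices by their distance from a fixed vertex gives the \emph{Moore bound}
\[M_{d,k}:=1+d+\cdots+d^k.\]
Plesn\'{\i}k and Zn\'am \cite{PZ}, and Bridges and Toueg \cite{BT}, showed that this bound is never attained when $d,k>1$. A digraph as above with $M_{d,k}-1$ vertices is an \emph{almost Moore digraph}, or a \emph{$(d,k)$-digraph}. For $k=2$, line digraphs of complete digraphs provide examples, and Gimbert \cite{G01} determined all the others. Conde, Gimbert, Gonz\'alez, Miret and Moreno \cite{C08,C13} showed that there are none with $d>1$ and $k\in\{3,4\}$.

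\subsection{The role of cyclotomic polynomials}

Write $\Phi_n$ for the minimal polynomial over $\Q$ of a primitive $n$-th root of unity, and let
\[F_{n,k}(x):=\Phi_n(1+x+\cdots+x^k).\]
Gimbert \cite{G99} used these polynomials to study the spectrum of a $(d,k)$-digraph, and he predicted how they factor.

\begin{conjecture}[Cyclotomic conjecture \cite{G99}]\label{conj:main}
Let $n>2$ and $k>1$. The polynomial $F_{n,k}$ is a product of exactly two irreducible polynomials in $\Q[x]$ if
\begin{enumerate}[$(i)$]
\item $k$ is even and $n\mid k+2$, or
\item $k$ is odd, $n$ is even and $n\mid 2(k+2)$.
\end{enumerate}
For all other pairs $(n,k)$, it is irreducible in $\Q[x]$.
\end{conjecture}

Its bearing on digraphs was made precise by Conde, Gimbert, Gonz\'alez, Miller and Miret.

\begin{theorem}[\cite{C14}]\label{thm:conditional}
Fix $d>1$ and $k>2$. If a $(d,k)$-digraph exists, then Conjecture \ref{conj:main} fails at $(n,k)$ for some $n$ with $2<n\le d+\cdots+d^k$.
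\end{theorem}

The case $k=2$ of the conjecture is due to Lenstra and Poonen (see \cite{G01}), and the cases $k=3,4$ are in \cite{C08,C13}. Kaur and Kumar \cite{KK} recently proved the whole conjecture. Their argument is the only complete one that we know of. It treats $k=2$, $k=3$ and $k\ge4$ separately, and it distinguishes $\varphi(n)=2$ from $\varphi(n)>2$, where $\varphi$ is Euler's function.

\subsection{Our contribution}

We give a short proof of their theorem in which none of these cases arises.

\begin{theorem}[Kaur and Kumar \cite{KK}]\label{thm:main}
Conjecture \ref{conj:main} holds for all $n>2$ and $k>1$.
\end{theorem}

As in \cite{KK}, Theorem \ref{thm:conditional} then gives the following consequence.

\begin{theorem}[\cite{C14,KK}]
If $d>1$ and $k>2$, then there is no $(d,k)$-digraph.
\end{theorem}

The underlying device is Ljunggren's \cite{Lj}; see \cite[Section 3]{SSS} for an exposition. One replaces a factor of a trinomial by its reciprocal and observes that the sum of the squares of the coefficients is unchanged. We follow Kaur and Kumar in applying this over a cyclotomic field to $x^{k+1}-\zeta x+\zeta-1$, and we keep their notation. The AM--GM estimate for the two outer coefficients in \eqref{eq:key} is also theirs. They use it only for $k=2$, inside a trace computation.

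Our main observation is that this estimate, taken in each embedding separately, forces a product of two inner coefficients to vanish for every $n$ and $k$. This replaces the trace bounds and the classification of supports in \cite{KK}. Two further shortcuts finish the job. A divisibility argument identifies the resulting trinomial without solving for its coefficients. The identity \eqref{eq:bezout}, an elimination like the one in \cite[Section 3]{SSS}, replaces the trigonometric computation of a greatest common divisor and the check for multiple roots.

The proof occupies Section \ref{sec:proof}. It uses only basic facts about cyclotomic fields and algebraic integers, and none of the results quoted above.

\section{Proof of the cyclotomic conjecture}\label{sec:proof}

\subsection{Notation}

Fix $n>2$, $k>1$ and a primitive $n$-th root of unity $\zeta\in\C$. Let $\K:=\Q(\zeta)$, let $\OK$ be its ring of integers, and let $G:=\Gal(\K/\Q)$. The group $G$ is abelian of order $\varphi(n)$ and contains complex conjugation, so
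\[\sigma(\ol a)=\ol{\sigma(a)}\qquad(a\in\K,\ \sigma\in G).\]
For $f\in\K[x]$ with $f(0)\ne0$, let $f^{\#}(x):=x^{\deg f}\,\ol f(1/x)$. This polynomial is obtained by conjugating the coefficients of $f$ and reversing their order. We have $(fg)^{\#}=f^{\#}g^{\#}$ and $(f^{\#})^{\#}=f$.

\subsection{The polynomial $q(x)$}

Put
\[q:=1+x+\cdots+x^k-\zeta,\qquad Q:=(x-1)q=x^{k+1}-\zeta x+\zeta-1.\]
Then $F_{n,k}=\prod_{\sigma\in G}\sigma(q)$ and $q(0)\neq0$. The next two lemmas single out the factor $x+\ol\zeta$.

\begin{lemma}\label{lem:common}
If a monic non-constant $v\in\K[x]$ divides both $q$ and $q^{\#}$, then $v=x+\ol\zeta$.
\end{lemma}

\begin{proof}
Since $q^{\#}-q=\zeta-\ol\zeta x^k$, the polynomial $v$ divides
\begin{equation}\label{eq:bezout}
(x-1)q+\zeta x\,(q^{\#}-q)=\zeta(\zeta-1)(x+\ol\zeta),
\end{equation}
and $\zeta(\zeta-1)\neq0$.
\end{proof}

\begin{lemma}\label{lem:root}
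The polynomial $x+\ol\zeta$ divides $q$ if and only if $(n,k)$ satisfies $(i)$ or $(ii)$ of Conjecture \ref{conj:main}.
\end{lemma}

\begin{proof}
As $-\ol\zeta\ne1$, it divides $q$ exactly when $Q(-\ol\zeta)=(-\ol\zeta)^{k+1}+\zeta$ vanishes, that is, when $\zeta^{k+2}=(-1)^k$. For even $k$, this is $(i)$. For odd $k$, it says that $n$ divides $2(k+2)$ but not the odd number $k+2$, which is $(ii)$.
\end{proof}

\subsection{Factorizations of $q(x)$ over $\K$}

\begin{theorem}\label{thm:split}
If $q=uv$ with $u,v\in\K[x]$ monic and non-constant, then $u$ or $v$ equals $x+\ol\zeta$.
\end{theorem}

\begin{proof}
The roots of $q$ are non-zero algebraic integers, so $u$ and $v$ lie in $\OK[x]$ and have non-zero constant terms. Consider the polynomial
\[P:=(x-1)\,u\,v^{\#}=p_0+p_1x+\cdots+p_{k+1}x^{k+1}\in\OK[x],\]
which has degree $k+1$. Since $P^{\#}=(1-x)\,u^{\#}v$, we have
\[PP^{\#}=QQ^{\#}=\bigl(\zeta-1-\zeta x+x^{k+1}\bigr)\bigl(1-\ol\zeta x^k+(\ol\zeta-1)x^{k+1}\bigr).\]
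As $k>1$, the coefficients of $1$, $x$ and $x^{k+1}$ give
\begin{equation}\label{eq:three}
p_0\,\ol{p_{k+1}}=\zeta-1,\qquad
p_0\,\ol{p_k}+p_1\,\ol{p_{k+1}}=-\zeta,\qquad
\sum_{i=0}^{k+1}p_i\,\ol{p_i}=2+(\zeta-1)(\ol\zeta-1).
\end{equation}
By the second equation, $p_1\neq0$ or $p_k\neq0$. Interchanging $u$ and $v$ replaces $P$ by $-P^{\#}$, and hence $p_1$ by $-\ol{p_k}$. So we may assume that $p_1\ne0$.

Let $2\le j\le k$. Take any $\sigma\in G$ and put $t:=|\sigma(\zeta)-1|$. Then $0<t<2$, because $\sigma(\zeta)\ne\pm1$. Apply $\sigma$ to the first and third equations in \eqref{eq:three}. The indices $0,k+1,1,j$ are distinct, so the inequality $2ab\le a^2+b^2$ yields
\begin{equation}\label{eq:key}
\begin{aligned}
2t+2|\sigma(p_1p_j)|&=2|\sigma(p_0)|\,|\sigma(p_{k+1})|+2|\sigma(p_1)|\,|\sigma(p_j)|\\
&\le\sum_{i=0}^{k+1}|\sigma(p_i)|^2=2+t^2<2+2t.
\end{aligned}
\end{equation}
Thus $|\sigma(p_1p_j)|<1$ for all $\sigma\in G$. The norm $\prod_{\sigma\in G}\sigma(p_1p_j)$ is a rational integer, so it is zero. Hence $p_j=0$.

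We have shown that $p_2=\cdots=p_k=0$. Therefore
\[P-p_{k+1}Q=(x-1)\,u\,(v^{\#}-p_{k+1}v)\]
has degree at most $1$. But $(x-1)u$ has degree at least $2$, so $v^{\#}=p_{k+1}v$. It follows that $v$ divides $q^{\#}=u^{\#}v^{\#}$ as well as $q$, and Lemma \ref{lem:common} gives $v=x+\ol\zeta$.
\end{proof}

\subsection{Final step}

The passage from $\K$ to $\Q$ is the usual degree count (Capelli's lemma), which we include.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The coefficient of $x^{k-1}$ in $q$ is $1\neq k\ol\zeta$, so $q\ne(x+\ol\zeta)^k$. Hence $q$ has a monic irreducible factor $r\ne x+\ol\zeta$ in $\K[x]$. By Theorem \ref{thm:split}, either $q=r$ or $q=(x+\ol\zeta)\,r$. By Lemma \ref{lem:root}, the second alternative occurs exactly when $(i)$ or $(ii)$ holds.

For a monic irreducible factor $f\in\K[x]$ of $q$, put $\N(f):=\prod_{\sigma\in G}\sigma(f)\in\Q[x]$, and let $\alpha\in\C$ be a root of $f$. Then $\zeta=1+\alpha+\cdots+\alpha^k\in\Q(\alpha)$, so
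\[[\Q(\alpha):\Q]=[\K(\alpha):\K]\,[\K:\Q]=\varphi(n)\deg f=\deg\N(f).\]
Since $\N(f)$ vanishes at $\alpha$, it is irreducible over $\Q$. Consequently $F_{n,k}=\prod_{\sigma\in G}\sigma(q)$ is the product of the two irreducible polynomials $\N(x+\ol\zeta)$ and $\N(r)$ when $(i)$ or $(ii)$ holds. Otherwise it is the irreducible polynomial $\N(r)$.
\end{proof}

The two factors are always distinct. Their degrees differ when $k>2$, and the only reducible case with $k=2$ is $F_{4,2}=(x^2+1)(x^2+2x+2)$.

\section*{AI statement}

This article was written by an AI system.

\end{document}
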